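# Homogeneous functions on isotropic frames: degenerate principal series of O(p,q), U(p,q) and Sp(p,q) in the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe and Tan determined the submodules and unitary constituents of the degenerate principal series of O(p,q), U(p,q) and Sp(p,q) attached to an isotropic line. We solve the same problem for the series induced from characters of the general linear group of an isotropic $k$-plane, for every $k$ with $2k\le\min(p,q)$. For $k\ge2$ the $K$-multiplicities are unbounded. Nevertheless each composition factor occurs once, and the submodule lattice is described by an explicit set of lattice points in a tetrahedron. We also determine the complementary series and, apart from one parameter for O(2k,2k), all unitary constituents.

## 1. Results

### 1.1. The representations

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ and $d=\dim_{\mathbb R}\mathbb F$. Let $G$ be O(p,q), U(p,q) or Sp(p,q) respectively, with maximal compact subgroup $K=K_p\times K_q$. Throughout,
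$$2\le 2k\le\min(p,q),\qquad N=p+q,\qquad \rho=1+(k-1)d/2 .$$
The cone of isotropic $k$-frames is
$$\mathcal X=\{w=(x,y)\in M_{p,k}(\mathbb F)\times M_{q,k}(\mathbb F):\ x^*x=y^*y>0\}.$$
Let $\Delta$ be the determinant, of degree $k$, on Hermitian $k\times k$ matrices. We also write $\Delta$ for the character $g\mapsto\Delta(g^*g)$. Every character of $GL_k(\mathbb F)$ is uniquely of the form $\chi=\psi\Delta^\gamma$, with $\gamma\in\mathbb C$ and

- $\psi=\det^e$, $e\in\{0,1\}$, if $\mathbb F=\mathbb R$;
- $\psi=\det^e$ or $\overline{\det}^{\,e}$, $e\in\mathbb Z_{\ge0}$, if $\mathbb F=\mathbb C$;
- $\psi=1$, $e=0$, if $\mathbb F=\mathbb H$.

Let $I(\chi)$ be the $(\mathfrak g,K)$-module of $K$-finite smooth functions on $\mathcal X$ with $f(wg)=\chi(g)f(w)$. It is induced from the stabilizer of an isotropic $k$-plane. Put
$$s=2\gamma+e+dN/2-\rho ,$$
and write $I(s)$ when $\psi$ is fixed. The Hermitian dual of $I(s)$ is $I(-\bar s)$, so it suffices to treat $\operatorname{Re}s\ge0$.

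### 1.2. Previous results

The structure of $I(\chi)$ is known for the two extreme values of $k$. Howe and Tan [HT] treat $k=1$. Lee and Loke [LL1, LL2] treat $k=q<p$, and for $k=p=q$ see [Sa1, Sa2].

Partial results are known for intermediate $k$.

- Matumoto and Trapa [MT] identify the constituents of maximal Gelfand–Kirillov dimension for U(p,q) and Sp(p,q), at the infinitesimal character of a finite-dimensional representation.
- Zhang [Z] finds the reducibility points and complementary series for the Heisenberg parabolic of quaternionic groups of real rank four. In our setting this is $k=2$ for SO(p,4).

The problem is closely tied to full theta lifts $\Theta(\pi)$. Loke and Ma [LM] prove that in the stable range $\Theta(\pi)$ is irreducible for unitary $\pi$, with one exception. Geng and Wu [GW] prove that the small lift always occurs once in $\Theta(\pi)$.

To my knowledge, the composition series of $I(\chi)$ was not known for general $k$.

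### 1.3. The new theorems

Define
$$\begin{aligned}
R&=\{0\}\cup\{j\ge1:\ \gamma+(q-k+j)d/2\in\mathbb Z\},\\
T&=\{0\}\cup\{j\ge1:\ \gamma+(p-k+j)d/2\in\mathbb Z\},\\
C&=\{0\}\cup\{1\le j\le k:\ \gamma+(k-j)d/2\in\mathbb Z_{\ge0}\}.
\end{aligned}$$
Call $\chi$ *integral* if $\gamma\in\mathbb Z+\frac d2\mathbb Z$. In that case let $r^+$ and $t^+$ be the successors of $r$ in $R$ and of $t$ in $T$, and put
$$s(r,t)=1+(k+1-r^+-t^+)d/2,$$
$$Q=\{(r,t)\in R\times T:\ r+t\le k,\ s\ge s(r,t)\}.$$
For nonintegral $\chi$ put $Q=\{(0,0)\}$. Give $Q$ the product order. Finally let
$$P=\{(r,t,c):\ (r,t)\in Q,\ c\in C,\ r+t+c\le k\},$$
where $(r,t,c)\le(r',t',c')$ means $r\le r'$, $t\le t'$ and $c\ge c'$.

**Theorem A.** *Let $\operatorname{Re}s\ge0$. The composition factors of $I(\chi)$ are pairwise nonisomorphic modules $\Pi(r,t,c)$ indexed by $P$. Sending a submodule to its set of composition factors is an isomorphism from the lattice of submodules onto the lattice of order ideals of $P$.*

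For example, if $\mathbb F=\mathbb C$ or $\mathbb H$ and $\gamma\in\mathbb Z_{\ge0}$, the length is $\binom{k+3}{3}$. For $k=1$ these are the four constituents in [HT].

Unless $(\mathbb F,k)=(\mathbb R,1)$, it follows that $I(\chi)$ is reducible exactly when $\chi$ is integral. Indeed $s\equiv s(r,t)\bmod\mathbb Z$. So if $r\in R$ and $t\in T$ are the largest elements not exceeding $k$, then $(r,0)$ and $(0,t)$ are distinct elements of $Q$.

**Theorem B.** *Let $\operatorname{Re}s\ge0$.*

1. *For nonintegral $\chi$, the module $I(\chi)$ is unitarizable if and only if $\operatorname{Re}s=0$, or $s$ is real and*
$$s<2\min_{1\le j\le k}\operatorname{dist}\Big(\frac{d(p-q+k+1-2j)}4+\frac{e+1}2,\ \mathbb Z\Big).$$
2. *Let $\chi$ be integral and $(G,\chi)\ne(\mathrm O(2k,2k),\Delta^{-(k-1)/2})$. Then $\Pi(r,t,c)$ is unitarizable exactly in the following cases:*
   - *$c=0$, and either $r+t=k$ or $s=s(r,t)$;*
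   - *$c>0$, $r+t+c=k$ and $\chi=\Delta^{-(k-c)d/2}$.*

The set $Q$ indexes the constituents $\pi(r,t)$ of a Siegel degenerate principal series of $G'=\mathrm{Sp}(2k,\mathbb R)$, $\mathrm U(k,k)$ or $\mathrm O^*(4k)$; see §2.4.

**Theorem C.** *The contragredient of $\Theta(\pi(r,t))$ is uniserial. Its composition factors are the $\Pi(r,t,c)$ with $c\in C$ and $c\le k-r-t$. In particular, full theta lifts in the stable range can have length $k+1$.*

We do not treat $\min(p,q)<2k$, nor the nontrivial Sp(1)-types that [HT] allows when $k=1$.

**Method.** Howe and Tan remark that dual pairs predict much of their picture. We use the oscillator representation, through an integral familiar from Kudla's induction principle, to construct submodules. The main difficulty is to prove that the resulting pieces are irreducible. For this we pass to a $\mathcal D$-module on the space of triples of Lagrangians. On a suitable open set it is a transversal product of three uniserial modules, and $r,t,c$ measure the three pairwise intersections.

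## 2. Standard facts

If $\xi,\xi'$ are composition factors of multiplicity one in a module, write $\xi\preceq\xi'$ when every submodule having $\xi'$ as a factor also has $\xi$. In a multiplicity-free module, the submodules correspond to the order ideals of $\preceq$.

### 2.1. Harmonics

Let $E_p$, $L$ and $V$ be the complexifications of $M_{p,k}(\mathbb F)$, of $GL_k(\mathbb F)$ and of the Hermitian $k\times k$ matrices.

| $\mathbb F$ | $E_p$ | $(K_p)_{\mathbb C}$ | $L$ | $V$ | $\mathfrak g'$ | $\ell$ |
|---|---|---|---|---|---|---|
| $\mathbb R$ | $M_{p,k}$ | $O_p$ | $GL_k$ | $\mathrm{Sym}_k$ | $\mathfrak{sp}_{2k}$ | $k$ |
| $\mathbb C$ | $M_{p,k}\oplus M_{k,p}$ | $GL_p$ | $GL_k\times GL_k$ | $M_k$ | $\mathfrak{gl}_{2k}$ | $k$ |
| $\mathbb H$ | $M_{2p,2k}$ | $Sp_{2p}$ | $GL_{2k}$ | $\mathrm{Alt}_{2k}$ | $\mathfrak{so}_{4k}$ | $2k$ |

For $\mathbb F=\mathbb C$, matrices and partitions come in two copies. Statements about ranks, minors and partitions then apply to each copy.

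Embed $\mathbb C[V]$ in $\mathbb C[E_p]$ through $x\mapsto x^*x$. Since $p\ge2k$, classical invariant theory [H1, KV] gives
$$\mathbb C[E_p]=H_p\otimes\mathbb C[V],\qquad H_p=\bigoplus_\lambda\tau_\lambda\otimes V_\lambda\quad\text{under }K_p\times L .$$
Here $H_p$ is the space of harmonic polynomials, and $\lambda$ runs over the partitions with at most $\ell$ rows. The space $H=H_p\otimes H_q$ restricts isomorphically onto the $K$-finite functions on $\Sigma=\{x^*x=y^*y=1\}$.

Write $\mathbb C[V]=\bigoplus P_m$, the sum being over partitions $m=(m_1,\dots,m_k)$. In the three cases the diagram of $P_m$ is $2m$, $(m;m)$, or $m$ with each row repeated.

Let $M\subset GL_k(\mathbb F)$ be the unitary group. The polynomial $L$-types containing a $\psi$-eigenvector of $M$ are the $\psi P_m$, and that eigenvector is unique up to a scalar. Restriction to $\Sigma$ identifies $I(\chi)$ with the $\psi$-eigenspace of $M$ in $H$. Decomposing by $L$-types gives $I(\chi)=\bigoplus_m I[m]$. Put $I^0=I(\chi)$, and for $c>0$ put
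$$I^c=\bigoplus\{I[m]:\ m_{k-c+1}\le\gamma+(k-c)d/2\}.\tag{1}$$

### 2.2. $\mathcal D$-modules on $V$

The following is known; see [FK, Ra]. The $\mathcal D_V$-module $\mathcal B^\beta=\mathbb C[V][\Delta^{-1}]\Delta^\beta$ is the sum of the $P_n$ with $n_1\ge\dots\ge n_k$ in $\beta+\mathbb Z$. It is uniserial. Its nonzero submodules are $\mathcal B^\beta_0=\mathcal B^\beta$ and
$$\mathcal B^\beta_j=\bigoplus\{P_n:\ n_j+(k-j)d/2\ge0\},\qquad 1\le j\le k,\quad \beta+(k-j)d/2\in\mathbb Z .$$

From the bottom up, its composition factors are intermediate extensions of rank one local systems on the $L$-orbits of corank $l$. Here $l$ runs increasingly through
$$\{0\}\cup\{1\le l\le k:\ \beta+(l-1)d/2\in\mathbb Z\},\tag{2}$$
and ranks in $V$ are normalized to have maximum $k$. The Fourier transform of the simple quotient of $\mathcal B_j^\beta$ has support $\{\text{corank}\ge j\}$.

### 2.3. The oscillator representation

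Let $\omega$ be the oscillator module of $(G,G')$, passing to a double cover of $G'$ when needed. We realize it on polynomials times the Gaussian on $M_{N,k}(\mathbb F)$, with $G$ acting linearly. The unipotent radical of the Siegel parabolic of $G'$ acts through characters of $x^*x-y^*y$. Its Levi factor acts by
$$\varphi(w)\mapsto\zeta(g)\Delta(g)^{dN/4}\varphi(wg),$$
where $\zeta$ is a unitary character.

For a $(\mathfrak g',K')$-module $\pi$ of finite length, $\Theta(\pi)^\vee$ is the $K$-finite part of $\operatorname{Hom}_{\mathfrak g',K'}(\omega,\pi)$. We use these results of Howe [H2].

**(H1)** The product of $H$ and the Gaussian is $K'$-stable, and it generates $\omega$ under $\mathfrak g'$. Let $\sigma_\tau$ be the multiplicity space in it of $\tau^\vee=\tau_\lambda\boxtimes\tau_\mu$. As a module for $K'_{\mathbb C}\cong L$, the space $\sigma_\tau$ is $V_\lambda\otimes V_\mu^*$ twisted by a fixed character.

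**(H2)** For irreducible $\pi$, a nonzero $\Theta(\pi)$ has a unique irreducible quotient $\theta(\pi)$, and $\theta(\pi)$ determines $\pi$.

**(H3)** Each $K'$-type of $\omega$ has a degree. Suppose $\sigma$ has least degree in a nonzero quotient of $\omega$. Then a certain $K$-type, the *partner* of $\sigma$, occurs in that quotient. The partner depends only on $\sigma$. Its harmonic multiplicity space contains $\sigma$ once, and all other $K'$-types in that space have smaller degree.

### 2.4. The Siegel series

Let $J(s)$ be the module of $G'$ obtained by normalized induction of $\zeta\,(\psi/|\psi|)^{-1}\Delta^{-s/2}$ from the Siegel parabolic. Its structure is known [Sa1, ØZ].

Its $K'$-types $J[\nu]$ occur once each. They are indexed by $\nu_1\ge\dots\ge\nu_k$ in $d(p-q)/4+e/2+\mathbb Z$. Put
$$\tilde\nu_j=\nu_j+(k+1-2j)d/4 .$$
The noncompact part of $\mathfrak g'$ maps $J[\nu]$ into the sum of the $J[\nu\pm\varepsilon_j]$. Each component is $\frac{1-s}2\pm\tilde\nu_j$ times a nonzero map independent of $s$. For $\operatorname{Re}s\ge0$ this has the following consequences.

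**(S1)** The factors $\pi(r,t)$ of $J(s)$ are indexed by $Q$, and $\preceq$ is the order of $Q$. For integral $\chi$, the type $J[\nu]$ lies in $\pi(r,t)$, where

- $r$ is the largest $j\in R\cap[1,k]$ with $\tilde\nu_j>\frac{s-1}2$;
- $t$ is the largest $j\in T\cap[1,k]$ with $\tilde\nu_{k+1-j}<-\frac{s-1}2$.

In each case the value is $0$ if there is no such $j$.

**(S2)** There is a meromorphic family of intertwiners $B(s):J(s)\to J(-s)$. It acts on $J[\nu]$ by real rational functions $b_\nu(s)$ with
$$\frac{b_{\nu+\varepsilon_j}}{b_\nu}=\frac{\tilde\nu_j+(1+s)/2}{\tilde\nu_j+(1-s)/2}.$$

**(S3)** For real $s$, a factor is unitarizable if and only if it contains no pair $\nu,\nu+\varepsilon_j$ with $|\tilde\nu_j+\frac12|<\frac s2$. For nonintegral $\chi$ and $s>0$, this is the inequality in Theorem B(1). For integral $\chi$, it says that $r+t=k$ or $s=s(r,t)$.

Put $Q_i=\{(r,t)\in R\times T:r+t\le i\}$. Since $s(r,t)\le\rho$, we have $Q=Q_k$ whenever $s\ge\rho$.

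## 3. The theta transform

Put $\Gamma_\Omega(m+a)=\prod_{j=1}^k\Gamma(m_j+a-(j-1)d/2)$.

**Lemma 1.** *Let $s\in\mathbb C$, and suppose that $\gamma-s+(j-1)d/2\notin\mathbb Z_{\ge0}$ for $1\le j\le k$. Then there is an isomorphism $\Phi_s:I(s)\to\Theta(J(s))^\vee$, holomorphic in $s$. For every subquotient $\pi$ of $J(s)$,*
$$\operatorname{Hom}_K(\tau,\Theta(\pi)^\vee)\cong\operatorname{Hom}_{K'}(\sigma_\tau,\pi).\tag{3}$$
*In particular, $\pi\mapsto\Theta(\pi)^\vee$ is exact on these subquotients.*

Since $N\ge4k$, the hypothesis holds whenever $\operatorname{Re}s\ge0$. It holds for the parameter $-s$ exactly when the set $C$ attached to $s$ is $\{0\}$.

*Proof.* The $G$-invariant measure $dw=\delta(x^*x-y^*y)\,dx\,dy$ on $\mathcal X$ scales by $\Delta^{dN/2-\rho}$. Hence, for large $\operatorname{Re}s$, the formula
$$\Phi_s(f)(\varphi)(g')=\int_{\mathcal X}f\cdot\omega(g')\varphi\;dw$$
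defines a $(\mathfrak g,K)$-map to $\Theta(J(s))^\vee$.

Let $\varphi$ be a polynomial $\varphi_0$ times the Gaussian. At $g'=1$, only the $\bar\psi$-eigencomponent of $\varphi_0$ under $M$ contributes. Suppose this component has $L$-type $\bar\psi P_m$. Write $w=uS^{1/2}$ with $u\in\Sigma$ and $S>0$. Up to normalization of the measures, Gindikin's integral [FK, Lemma XI.2.3] gives
$$\int_{\mathcal X}f\varphi_0\,e^{-\operatorname{tr}x^*x}\,dw=\Gamma_\Omega(m-\gamma+s)\int_\Sigma f\varphi_0 .\tag{4}$$
This continues $\Phi_s$ holomorphically to every $s$ in the statement.

By (H1), restriction to harmonics embeds the left side of (3) in the right side. For $\pi=J(s)$, Frobenius reciprocity identifies the right side with the dual of the $\bar\psi$-eigenspace of $M$ in $\sigma_\tau$. By (4), the composite of $\Phi_s$ and restriction is the perfect pairing on $\Sigma$, rescaled by finite nonzero Gamma factors. So both maps are bijective.

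By (H1) again, a homomorphism lands in a submodule of $J(s)$ as soon as its restriction to harmonics does. This proves (3) for submodules, and hence for their quotients. ∎

Given $\nu$ and a large integer $n$, there is a $K$-type $\tau(\nu,n)$ with $V_\mu=P_{(n,\dots,n)}$ and $\sigma_\tau=J[\nu]$. It occurs once in $I(s)$. It lies in some $I[m]$, and all entries of $m$ tend to infinity with $n$. The meromorphic intertwiner
$$A(s)=\Phi_{-s}^{-1}B(s)\Phi_s:\ I(s)\to I(-s)$$
acts on $\tau(\nu,n)$ by
$$b_\nu(s)\,\frac{\Gamma_\Omega(m-\gamma+s)}{\Gamma_\Omega(m-\gamma)} .\tag{5}$$

**Proposition 2.** *Theorems A and C hold if $C=\{0\}$, with $\Pi(r,t,0)=\Theta(\pi(r,t))^\vee$.*

*Proof.* Since $J(s)$ is $K'$-multiplicity-free, (3) and (H3) give the following.

$(*)$ *Let $\sigma$ have least degree in a subquotient $J'$ of the Siegel series, and let $\pi$ be the factor containing $\sigma$. Then the partner of $\sigma$ occurs exactly once in $\Theta(J')$, and it occurs in $\theta(\pi)$.*

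*Step 1: $J(s)$ irreducible.* By (H2), both $I(s)$ and its Hermitian dual $I(-\bar s)$ have simple socle. By $(*)$, the two socles contain a common $K$-type of multiplicity one. This $K$-type therefore generates $I(s)$ and lies in its socle. So $I(s)$ is irreducible.

For generic real $s$, the invariant form $\langle A(s)f,f'\rangle_{L^2(\Sigma)}$ is thus unique up to a scalar. Since (5) is real, this form is Hermitian.

*Step 2: irreducibility of the pieces.* Now let $J(s_0)$ be reducible, so that $s_0$ is real. The maps $\Phi_{\pm s}$ are holomorphic and invertible near $s_0$. So the Jantzen filtrations of $A$ and $B$ correspond.

Each Jantzen layer $J'$ of $J(s_0)$ is semisimple, because its nondegenerate form is diagonal in the $K'$-types. The corresponding layer
$$I'=\bigoplus_{\pi\subset J'}\Theta(\pi)^\vee$$
carries a nondegenerate invariant Hermitian form.

Choose $\pi$ as in $(*)$. The simple module $\theta(\pi)^\vee$ contains a $K$-type of multiplicity one in $I'$. So the form is nondegenerate on $\theta(\pi)^\vee$, and this module is a direct summand of $I'$. By (H2), $\Theta(\pi)=\theta(\pi)$. Pass to the orthogonal complement and repeat. We find that every $\Theta(\pi)^\vee$ is irreducible and Hermitian. These modules are pairwise nonisomorphic by (H2).

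*Step 3: the order.* Order ideals of $Q$ give submodules, by Lemma 1. Suppose that two factors adjacent in $Q$ have lifts that are incomparable in $I(s_0)$. The lifts are Hermitian, so they are also incomparable in $I(-s_0)$.

Name the two factors $\pi_0,\pi_1$ so that $\pi_0$ contains a $K'$-type of least degree among those of both. One of $J(\pm s_0)$ has a nonsplit subquotient
$$0\to\pi_0\to J'\to\pi_1\to0 .$$
By assumption $\Theta(J')^\vee$ splits. The splitting gives a map $\omega\to\theta(\pi_1)\otimes J'$ whose image is not contained in $\theta(\pi_1)\otimes\pi_0$. As $J'$ is nonsplit, this map is onto. By (H3), the partner in $(*)$ then occurs in $\theta(\pi_1)$ as well as in $\theta(\pi_0)$. This contradicts $(*)$. ∎

## 4. A module over the Weyl algebra

In §§4–6 we assume $C\ne\{0\}$. Call $\psi'\Delta^{\gamma'}$ *admissible* if $\gamma'\in\gamma+\mathbb Z$ and $\gamma'\ge-(k-1)d/2$. The character $\chi$ is admissible, and multiplication by polynomial characters preserves admissibility. Every admissible character has
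$$s\ge d(k+1)-\rho\ge\rho .\tag{6}$$
The value $s=\rho$ occurs only for the pair excluded in Theorem B(2).

Let $W$ be the Weyl algebra of $E=E_p\times E_q$. It contains commuting copies $\mathfrak g'_p,\mathfrak g'_q$ of $\mathfrak g'$ that centralize $K$. The diagonal copy of $\mathfrak g'$ centralizes $\mathfrak g$. Let $\mathfrak l\oplus\mathfrak n\subset\mathfrak g'$ be the Siegel parabolic. In the two copies, $\mathfrak n$ acts by the entries of $x^*x$ and of $-y^*y$.

Let $\iota:V\to V\times V$ be the diagonal. Pull back along $(x,y)\mapsto(x^*x,y^*y)$ to obtain
$$\mathcal M=\mathbb C[E]\otimes_{\mathbb C[V\times V]}\iota_+\mathcal B^\gamma=H\otimes\iota_+\mathcal B^\gamma .$$
This is a holonomic $K$-equivariant $W$-module. The submodules $\mathcal B^\gamma_c$ give a decreasing filtration $\mathcal M^c$. We call its successive quotients *layers*. Below, *module* means a $K$-equivariant $W$-subquotient of a finite sum of copies of $\mathcal M$.

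For admissible $\chi$ and a module $\mathcal M'$, let $\Gamma_\chi(\mathcal M')$ be the space of vectors that are killed by the diagonal $\mathfrak n$ and transform by $\chi\Delta^{-\rho}$ under the vector fields of $L$.

The $\mathfrak n$-invariants of $\mathcal M$ are $(H\otimes\mathcal B^\gamma)\,\delta(x^*x-y^*y)$. The delta function is $\mathfrak g$-invariant and has weight $\Delta^{-\rho}$. A vector of weight $\chi$ pairs $\psi P_m\subset H$ with $P_n\subset\mathcal B^\gamma$, where $n_j=\gamma-m_{k+1-j}$. Therefore
$$\Gamma_\chi(\mathcal M)=I(\chi),\qquad \Gamma_\chi(\mathcal M^c)=I^c .$$
So $I^c$ is a submodule for $c\in C$, and the layers with $c\notin C$ contribute nothing.

**Lemma 3.** *The functor $\Gamma_\chi$ is exact, and $\Gamma_\chi(WX)=X$ for every $(\mathfrak g,K)$-submodule $X\subset\Gamma_\chi(\mathcal M')$. It takes a simple module to a simple module or to zero. A nonzero image determines the simple module.*

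*Proof.* Under the diagonal $\mathfrak g'$, a module is $\mathfrak l$-finite and is a union of objects of category $\mathcal O$. Thus $\Gamma_\chi=\operatorname{Hom}_{\mathfrak g'}(\mathsf V,\cdot)$, where $\mathsf V$ is the Verma module of highest weight $(\psi/|\psi|)\Delta^{(s-\rho)/2}$. By (6), $\mathsf V$ is dominant, hence projective. This proves exactness.

The module $WX$ is a quotient of a sum of modules $F\otimes\mathsf V$. Here $F\subset W$ is finite-dimensional and $\operatorname{ad}\mathfrak g'$-stable, and the generator of $\mathsf V$ is sent into $X$. By projectivity, each vector of $\Gamma_\chi(WX)$ comes from maps $\mathsf V\to F\otimes\mathsf V$.

The algebra $U(\mathfrak g')$ maps onto the ad-finite endomorphisms of a Verma module [Jo]. So each such map is given by an element of $(F\otimes U(\mathfrak g'))^{\mathfrak g'}$. Hence $\Gamma_\chi(WX)=W^{\mathfrak g'}X$.

For $\mathbb F=\mathbb R$ or $\mathbb C$, the algebra $W^{\mathfrak g'}$ is generated by $\mathfrak g$ [H1]. For $\mathbb F=\mathbb H$, it is the sum of the image $W^{O_{4k}}$ of $U(\mathfrak g)$ and the $\det$-eigenspace $W^{\det}$.

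The central Pfaffian $\mathrm{Pf}\in U(\mathfrak g'_p)$ lies in $W^{\det}$. On the $\tau_\lambda$-component of $\mathbb C[E]$ it acts by a nonzero multiple of $\prod_{j\le 2k}(\lambda_j+p-j+1)\neq0$. It acts on $\mathcal M$ by the same matrix of differential operators on $V\times V$, hence by the same scalar. Therefore $W^{\det}X=W^{\det}\,\mathrm{Pf}\,X\subset X$.

So $\Gamma_\chi(WX)=X$ in all cases, and the assertion about simplicity follows. For the last assertion, take $X$ to be the graph of an isomorphism. ∎

For a polynomial character $\eta$ of $L$, let $F_\eta\subset\mathbb C[E]$ be the finite-dimensional $G$-module of polynomials of weight $\eta$. It is spanned by products of maximal minors of $w$.

**Lemma 4.** *If $0\ne v\in\Gamma_\chi(\mathcal M')$, then $F_\eta v\ne0$ for every $\eta$. Consequently the support of $\mathcal M'$ contains a point of full rank. If $\mathcal M'$ is simple, then $\Gamma_{\chi\eta}(\mathcal M')=F_\eta\,\Gamma_\chi(\mathcal M')\neq0$.*

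*Proof.* Let $\mathfrak{gl}_\ell$ act on $v$ by $\det^b$, and put $N'=N\ell/k$. The Capelli identity, summed over maximal minors, gives
$$\sum_\alpha\det(\partial_\alpha)\det(w_\alpha)\,v=\prod_{j=1}^\ell(b+N'-j+1)\,v .$$
Admissibility gives $b\ge-2\ell$, while $N'\ge4\ell$. So the product is nonzero, and some minor does not kill $v$. Iterating proves the first assertion. The statement about the support follows because $F_\Delta$ vanishes off the locus of full rank. The last statement follows from Lemma 3. ∎

Let $0<c\in C$ and $i=k-c$. Put $\chi_c=\Delta^{-id/2}$. This character is admissible, and $\chi/\chi_c$ is polynomial.

Let $I^{(i)}$ be the series for $i$-frames with character $\Delta^{-kd/2}$; for $i=0$ it is the trivial module. Its sets $R$ and $T$ are those of $\chi$, and its set $C$ is $\{0\}$. With $\rho_i=1+(i-1)d/2$, its parameter is
$$s_i=dN/2-kd-\rho_i\ge\rho_i .\tag{7}$$
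Equality holds only if $d=c=1$ and $N=4k$. By Proposition 2, the factors of $I^{(i)}$ are indexed by $Q_i$.

**Lemma 5.** *The submodule $I^c\subset I(\chi_c)$ is isomorphic to $I^{(i)}$.*

*Proof.* We use the Radon transform
$$\mathcal Rf(w)=\int_Mf(\text{first $i$ columns of }wu)\,du .$$
The function $v\mapsto f(wv)$ on $k\times i$ matrices of full rank is a density on the Grassmannian of $i$-planes in $\mathbb F^k$. Left multiplication by $g$ on these matrices has Jacobian $\Delta(g)^{id/2}$. Hence $\mathcal R$ is a $G$-map into $I(\chi_c)$.

On $\Sigma$, the map $\mathcal R$ regards a harmonic in $i$ columns as a harmonic in $k$ columns and averages it over $M$. The $L$-types obtained are the $P_m$ with $m_{i+1}=0$, and their multiplicity spaces are the same for $i$ and for $k$.

The spherical polynomial of rank $i$ is positive on the positive cone, so its $M$-average is nonzero. Thus $\mathcal R$ maps $I^{(i)}$ bijectively onto $\bigoplus_{m_{i+1}=0}I[m]=I^c$. ∎

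## 5. Triples of Lagrangians

Let $Y$ be the flag variety of the Siegel parabolic of $\mathfrak g'$. It consists of the Lagrangians in $\mathbb C^{2\ell}$. For $\mathbb F=\mathbb C$ this means all $k$-planes, and for $\mathbb F=\mathbb H$ it means one of the two families.

Let $\Lambda_3\in Y$ be the point fixed by $\mathfrak l\oplus\mathfrak n$. The Lagrangians transversal to it form the big cell $V\subset Y$. Let $\mathcal O(1)$ be the line bundle of the complementary divisor. Put
$$Z=\{(\Lambda_1,\Lambda_2)\in Y\times Y:\ \Lambda_1\cap\Lambda_2\cap\Lambda_3\ne0\}.$$
For $\mathbb F=\mathbb C$, also include in $Z$ the pairs with $\Lambda_1+\Lambda_2+\Lambda_3\ne\mathbb C^{2k}$.

The linear generators of $W$ span the tensor product of the standard module of $G_{\mathbb C}$ with $\mathbb C^{2\ell}$, together with its dual if $\mathbb F=\mathbb C$. The multiplication operators correspond to $\Lambda_3$, and to $\Lambda_3^\perp$ in the dual.

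Take the $\ell$ highest weight-basis vectors of the standard module of $(K_p)_{\mathbb C}$, and tensor them with a basis of $\mathbb C^{2\ell}$. This gives an $\ell\times2\ell$ matrix $z$ of elements of $W$. Its restriction to $\Lambda_3$ is an $\ell\times\ell$ submatrix $x_+$ of $x$. Define $z'$ and $y_+$ in the same way for $K_q$. For $\mathbb F=\mathbb C$, the dual module supplies second copies.

All these entries commute with each other. They also commute with the nilradical $\mathfrak u$ of the parabolic subalgebra of $\mathfrak k$ stabilizing the spans of the chosen vectors. The equations saying that $\ker z$ and $\ker z'$ are Lagrangian are images of elements of $\mathfrak u$. For $\mathbb F=\mathbb C$, these equations say that the kernels of the two copies annihilate each other.

Define $h$ to be $(\det x_+\det y_+)^2$ for $\mathbb R$, the product of the four determinants for $\mathbb C$, and $\det x_+\det y_+$ for $\mathbb H$. Let $\mathcal M'_n$ be the space of $\mathfrak k$-highest weight vectors in $\mathcal M'$ with the weight of $h^n$. Then $\mathcal M_n=h^n\otimes\iota_+\mathcal B^\gamma$.

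**Lemma 6.** *Suppose a $W$-submodule of a module contains a highest weight vector whose weight is given by partitions $(\lambda,\mu)$. Then it contains one with the weight of $h^n$, for all large $n$.*

*Proof.* Let $\partial_{ja}\in W$ be dual to $z_{ja}$. The Levi factor $\mathfrak{gl}_\ell$ acts by $E_{jl}=\sum_az_{ja}\partial_{la}+\ell\delta_{jl}$. Let $V_\lambda$ be the $\mathfrak{gl}_\ell$-module generated by the given vector. It consists of $\mathfrak u$-invariants.

For each $a$, the map $\varepsilon_j\otimes v\mapsto z_{ja}v$ is a $\mathfrak{gl}_\ell$-map from $\mathbb C^\ell\otimes V_\lambda$ to the $\mathfrak u$-invariants. The operator
$$\varepsilon_j\otimes v\longmapsto\sum_{l,a}\varepsilon_l\otimes\partial_{la}z_{ja}v=\sum_l\varepsilon_l\otimes(E_{jl}+\ell\delta_{jl})v$$
has eigenvalue $\lambda_b-b+1+\ell>0$ on $V_{\lambda+\varepsilon_b}$. So one of the maps is nonzero on that summand. We may therefore add any box to $\lambda$ that leaves it a partition, and likewise for $\mu$. ∎

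**Proposition 7.** *There is a holonomic twisted $\mathcal D$-module $\mathcal N$ on $Y\times Y$, and an exact assignment $\mathcal M'\mapsto\mathcal N'$ from subquotients of $\mathcal M$ to subquotients of $\mathcal N$, such that*
$$\mathcal M'_n=H^0(Y\times Y,\mathcal N'(2n,2n))\qquad(n\gg0)$$
*as $\mathfrak g'_p\oplus\mathfrak g'_q$-modules. The adjoint $\mathfrak g'_p\oplus\mathfrak g'_q$-module $\mathcal E\subset\mathbb C[z,z']$ generated by $h$ is $H^0(\mathcal O(2,2))$, and it acts by multiplication of sections.*

*Proof.* The algebra $\mathfrak g'_p\oplus\mathfrak g'_q$ acts on $\mathcal M_n$ by differential operators on $V\times V$. These operators are determined by their action on $h^n\mathbb C[V\times V]$. That space is the scalar generalized Verma module, free over $U(\mathfrak n\oplus\mathfrak n)$, whose generator has weight $(\Delta^{n+dp/4},\Delta^{n+dq/4})$.

The same generalized Verma module is realized on the delta functions at the origin of the big cell, with twist
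$$\mathcal O(dp/2-2\rho+2n,\ dq/2-2\rho+2n).$$
So the Fourier transform turns our differential operators into the twisted vector fields of this action.

Let $\mathcal N$ be the $*$-extension from the big cell of the Fourier transform of $\iota_+\mathcal B^\gamma$, with the twist for $n=0$. Then $\mathcal M_n=H^0(\mathcal N(2n,2n))$. Multiplication by $h$ is multiplication by the section of $\mathcal O(2,2)$ equal to $1$ on the big cell. The assertion about $\mathcal E$ follows by equivariance.

For large $n$, taking global sections is an equivalence of categories, and the enveloping algebra maps onto the global twisted differential operators [BB, BoB]. So a submodule $\mathcal M'\subset\mathcal M$ determines a submodule $\mathcal N'_{(n)}\subset\mathcal N$ whose sections are $\mathcal M'_n$.

The space $\mathcal E$ generates $\mathcal O(2,2)$, and $\mathcal E\mathcal M'_n\subset\mathcal M'_{n+1}$. Hence $\mathcal N'_{(n)}\subset\mathcal N'_{(n+1)}$. Since $\mathcal N$ has finite length, this sequence stabilizes. Its limit is $\mathcal N'$. For subquotients, take the corresponding quotients. ∎

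**Proposition 8.** *The composition factors of $\mathcal N$ not supported on $Z$ occur once each. Those in layer $c$ are indexed by the triples $(r,t,c)$ with $(r,t)\in Q_{k-c}$. On these factors $\preceq$ is the order on triples defined in §1.3.*

*Proof. Step 1: the Fourier transform.* Put $\beta=-\gamma-\rho$. The module $\mathcal B^\gamma$ is generated by a power of $\Delta$. So its Fourier transform restricts on $\{\Delta\ne0\}$ to the rank one connection $\Delta^\beta$.

By §2.2, this transform is uniserial and its simple quotient has full support. It is therefore a quotient of the $!$-extension $\mathcal B_!^\beta$ of $\Delta^\beta$. The latter is dual to $\mathcal B^{-\beta}$, and (2) shows that it has the same length as $\mathcal B^\gamma$. So the Fourier transform of $\mathcal B^\gamma$ is $\mathcal B^\beta_!$. On the big cell, with coordinates $(u_1,u_2)$, the sheaf $\mathcal N$ is its pullback by $u_1-u_2$.

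*Step 2: change of chart.* Use the coordinates $v_j=u_j^{-1}$, in which $\Lambda_3$ is the origin. Let $U$ be the complement of $Z$ in this chart.

The supports of the factors of $\mathcal N$ are stable under the diagonal group $\exp\mathfrak n$. Any three Lagrangians have a common transversal, so the translates of the chart cover $Y\times Y$. Thus a factor not supported on $Z$ is nonzero on $U$, and it suffices to study $\mathcal N|_U$.

We have $\Delta(u_1-u_2)=\pm\Delta(v_1-v_2)/(\Delta(v_1)\Delta(v_2))$. So in this chart $\mathcal N$ is obtained from the connection
$$\Delta(v_2)^{\beta_2}\Delta(v_1)^{\beta_1}\Delta(v_1-v_2)^\beta,\qquad \beta_1=\gamma+\tfrac{dp}2-\rho,\quad\beta_2=\gamma+\tfrac{dq}2-\rho .$$
One first takes the $!$-extension across $\Delta(v_1-v_2)=0$, and then the $*$-extension across the other two divisors.

*Step 3: transversality.* Consider
$$\phi:U\to V^3,\qquad\phi(v_1,v_2)=(v_2,\ v_1,\ v_1-v_2).$$
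The kernels of the three components are
$$A_1=\Lambda_2\cap\Lambda_3,\qquad A_2=\Lambda_1\cap\Lambda_3,\qquad A_3=\Lambda_1\cap\Lambda_2 .$$
The normal space to an $L$-orbit in $V$ is the space of forms on the kernel. For $\mathbb F=\mathbb C$, these are pairings of the left and right kernels.

On $U$ the kernels of $v_1$ and $v_1-v_2$ meet trivially. We can therefore first choose a tangent vector $\dot v_2$ with prescribed restriction to $\ker v_2$. We can then choose $\dot v_1$ with prescribed restrictions to the other two kernels. So $\phi$ is transversal to all $L^3$-orbits; that is, $L^3\times U\to V^3$ is smooth. Smooth base change [HTT] gives
$$\mathcal N|_U=\phi^*\big(\mathcal B^{\beta_2}\boxtimes\mathcal B^{\beta_1}\boxtimes\mathcal B^\beta_!\big).$$
On the subquotients of this product, $\phi^*$ is exact and preserves intermediate extensions. The layers are induced by the filtration of the third factor.

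*Step 4: the strata.* Let $U_{r,t,c}$ be the locus where the three coranks are $r,t,c$. On $U$ the sum $A_1+A_2+A_3$ is direct. For $\mathbb F=\mathbb R$ or $\mathbb H$ it is isotropic, so $r+t+c\le k$. For $\mathbb F=\mathbb C$ the same bound follows from
$$2k=\dim(\Lambda_1+\Lambda_2+\Lambda_3)\le3k-r-t-c .$$
Diagonal matrices realize all triples with $r+t+c\le k$.

Each stratum is irreducible, because it is open in the following tower of irreducible varieties:

1. Choose independent subspaces $A_1,A_2\subset\Lambda_3$.
2. Choose $\Lambda_1$ with $\Lambda_1\cap\Lambda_3=A_2$.
3. Choose $A_3\subset\Lambda_1$, orthogonal to $A_1$ if $\mathbb F\ne\mathbb C$.
4. Choose $\Lambda_2\supset A_1\oplus A_3$.

By (2), the coranks for $\mathcal B^{\beta_2}$ and $\mathcal B^{\beta_1}$ run through $R\cap[0,k]$ and $T\cap[0,k]$. A simple factor of the product with coranks $(r,t,c)$ pulls back to zero if $r+t+c>k$. Otherwise it pulls back to the intermediate extension of a rank one local system on $U_{r,t,c}$, which is simple.

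*Step 5: the order.* Order ideals give submodules. Two triples that differ by one step in one coordinate give a nonsplit subquotient of length two on $V^3$. Nonsplitting means that there is no nonzero submodule (respectively, quotient) supported on the smaller orbit closure. Smooth pullback preserves this property. Such steps generate the order on the triples with $r+t+c\le k$. ∎

**Proposition 9.** *If $\mathcal M'$ is a simple subquotient of $\mathcal M$ and $\Gamma_\chi(\mathcal M')\ne0$, then $\mathcal N'$ is not supported on $Z$.*

*Proof.* The module $\mathcal M'$ is a sum of simple $W$-modules permuted transitively by $K/K^0$. We first find a summand $\mathcal M^+$ with two properties:

- it contains a highest weight vector $v_0$ whose weight is given by partitions;
- some maximal minor $D$ of $\binom{x_+}{y_+}$ acts injectively on it.

For $\mathbb F=\mathbb C$, $D$ is a product of one minor from each copy. On a simple $W$-module, a polynomial acts injectively as soon as it does not vanish on the support.

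Choose a summand with the first property. By Lemma 4 its support, which is $K^0_{\mathbb C}$-stable, contains a point $(x,y)$ of full rank. A nonzero decomposable $j$-vector with $j\le\ell$ pairs nontrivially with some translate of the highest weight $j$-covector. So a generic translate of $(x,y)$ has $\ker x_+=\ker x$ and $\ker y_+=\ker y$. This supplies $D$.

The identity component suffices for this translation, except when $\mathbb F=\mathbb R$, $p=2k$ and $x$ has rank $k$, or likewise for $y$. In that case one may need the reflection $\kappa\in O_{2k}$ normalizing the Borel subgroup. Then $D=\det x_+$ is injective on $\kappa\mathcal M^+$, and $D^n\kappa v_0$ has partition weights for large $n$. So we replace $\mathcal M^+$ by $\kappa\mathcal M^+$.

By Lemma 6, choose $0\ne v\in\mathcal M^+\cap\mathcal M'_n$ with $n$ large. It is a nonzero section of $\mathcal N'(2n,2n)$. Hence $\mathcal E^jv\neq0$, and so $(D\mathcal E)^jv\ne0$, for all $j$.

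Let $\mathfrak b$ be the annihilator of $v$ in $\mathbb C[z,z']$. By the Nullstellensatz, $\mathfrak b$ has a zero $(z,z')$ at which $D$ and some element of $\mathcal E$ are nonzero. There $z$ and $z'$ have full rank. Since $\mathfrak uv=0$, their kernels define a point $(\Lambda_1,\Lambda_2)\in Y\times Y$. For $\mathbb F=\mathbb H$ they lie in the correct family, because the nonvanishing of $\mathcal E$ makes each transversal to a point of $Y$.

The condition $D\ne0$ says that $(\Lambda_1,\Lambda_2)\notin Z$. Choose a homogeneous polynomial in $\mathcal E$ that vanishes on $Z$ but not at this point. If $\mathcal N'$ were supported on $Z$, a power of this polynomial would lie in $\mathfrak b$. That is impossible, since it does not vanish at $(z,z')$. ∎

## 6. Proof of Theorems A and C

By Proposition 2 we may assume $C\ne\{0\}$. Then $Q=Q_k$ by (6).

### 6.1. Counting the factors

Refine the layers to a composition series of $\mathcal M$, and apply $\Gamma_\chi$. Let $c\in C$ and $i=k-c$. By Lemma 3 and Propositions 7–9, layer $c$ of $I(\chi)$ has at most $|Q_i|$ factors.

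It also has at least $|Q_i|$ factors. For $c=0$, the types $\tau(\nu,n)$ with $n$ large lie in layer $0$, and they occur in every $\Theta(\pi(r,t))^\vee$. For $c>0$, Lemma 5 gives $|Q_i|$ factors in layer $c$ at $\chi_c$. By Lemma 4, they all survive at $\chi$.

So equality holds. Each simple factor of $\mathcal M$ that survives at $\chi$ therefore accounts for exactly one factor of $\mathcal N$ not supported on $Z$. These factors of $\mathcal N$ are pairwise nonisomorphic. By Proposition 7 and Lemma 3, $I(\chi)$ is multiplicity-free.

A factor $\xi$ of $I(\chi)$ in layer $c$ now has three labels.

- $\operatorname{geo}(\xi)\in Q_i$ is given by Proposition 8.
- $\operatorname{th}(\xi)\in Q_k$ is the pair $(r,t)$ such that $\xi$ occurs in $\Theta(\pi(r,t))^\vee$.
- $\operatorname{bot}(\xi)\in Q_i$ is the label of the corresponding factor of $I^{(i)}$ at $\chi_c$. For $c=0$, put $\operatorname{bot}=\operatorname{th}$.

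Both geo and bot are bijections from layer $c$ onto $Q_i$. By Lemma 3, every submodule of $I(\chi)$ comes from a submodule of $\mathcal M$. So Proposition 8 gives
$$(\operatorname{geo}\xi,c)\le(\operatorname{geo}\xi',c')\ \Longrightarrow\ \xi\preceq\xi'.\tag{8}$$
The submodules furnished by (1) and by Lemma 1 give
$$\xi\preceq\xi'\ \Longrightarrow\ (\operatorname{th}\xi,c)\le(\operatorname{th}\xi',c').\tag{9}$$

### 6.2. Some $K$-types in each factor

Let $c>0$, $\eta=\chi/\chi_c$ and $\operatorname{bot}(\xi)=(r,t)$. Let $h_\eta\in F_\eta$ be the power of $\det x_+$ of weight $\eta$. For $\mathbb F=\mathbb C$ it is a monomial in the two copies.

Consider the rank $i$ Siegel factor with label $(r,t)$. In it, choose $\nu$ whose first $r$ entries are very large and whose last $t$ entries are very negative. Take $n$ much larger still. Let $f\in I^{(i)}\subset I(\chi_c)$ be a highest weight vector of type $\tau(\nu,n)$. If $i=0$, take $f=1$.

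**Lemma 10.** *The $K$-type of $h_\eta f$ occurs in $\xi$, and $\operatorname{bot}(\xi)\le\operatorname{th}(\xi)$.*

*Proof.* Let $\mathcal M_f\subset\mathcal M^c$ be the submodule generated by $f$. By Lemma 3 and Proposition 2, all factors of $\Gamma_{\chi_c}(\mathcal M_f)$ have labels $\le(r,t)$.

The vector $h_\eta f\in\Gamma_\chi(\mathcal M_f)$ is a nonzero highest weight vector. Its type occurs in some factor $\xi'$ of $\Gamma_\chi(\mathcal M_f)$.

In the layers beyond $c$, formula (1) bounds $m_i$. It therefore bounds row $\ell i/k$ of the diagrams of all $K$-types there. For $h_\eta f$ that row is large. So $\xi'$ lies in layer $c$, and $\operatorname{bot}(\xi')\le(r,t)$.

By Lemma 4, $\xi'$ is a quotient of the tensor product of $F_\eta$ with its counterpart in $I^{(i)}$. That counterpart thus has a $K$-type $\tau'$ within bounded distance of $\tau(\nu,n)$, with the bound depending only on $\eta$.

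For $\tau(\nu,n)$, the rank $i$ representation $V_\mu$ is a character. Hence every highest weight in $\sigma_{\tau'}$ is within bounded distance of that of $J[\nu]$. By (3) and (S1), $\operatorname{bot}(\xi')\ge(r,t)$. Therefore $\xi'=\xi$.

Now work in rank $k$. For the type $\tau$ of $h_\eta f$, up to a fixed character,
$$\sigma_\tau=P_m\otimes P^*_{(n^i,0^c)},$$
where $m_j=\nu_j+n+O(1)$ for $j\le i$ and $m_j=0$ for $j>i$. Suppose $J[\nu']$ occurs in $\sigma_\tau$. Weyl's inequalities for tensor products give, for $j\le i$,
$$\nu'_j\ge\nu_j-O(1),\qquad \nu'_{k+1-j}\le\nu_{i+1-j}+O(1).$$
By (3) and (S1), $\operatorname{th}(\xi)\ge(r,t)$. ∎

### 6.3. Comparing the labels

Define $\alpha:Q_k\to Q_k$ by $\alpha(\operatorname{geo}\xi)=\operatorname{th}\xi$ for $\xi$ in layer $0$. By (8) and (9), $\alpha$ is an order-preserving bijection of a finite poset. It is thus an automorphism, and it preserves heights.

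Let $\xi$ lie in layer $c$. Compare it with the factor of layer $0$ that has the same geo label. Lemma 10, (8) and (9) give
$$\operatorname{bot}\xi\ \le\ \operatorname{th}\xi\ \le\ \alpha(\operatorname{geo}\xi).$$
Sum the heights over the layer. Both outer sums equal the sum of the heights of the elements of $Q_i$. So both inequalities are equalities.

Hence th maps layer $c$ bijectively onto $Q_{k-c}$. Let $\Pi(r,t,c)$ be the factor in layer $c$ with $\operatorname{th}=(r,t)$. Since $\alpha$ is an automorphism, (8) and (9) show that $\preceq$ is exactly the order of $P$. This proves Theorem A.

The factors with fixed $(r,t)$ are those of $\Theta(\pi(r,t))^\vee$, and they form a chain. This proves Theorem C. ∎

## 7. Proof of Theorem B

The Casimir operator acts by $as^2+b$, with $a\ne0$ and $b$ real. So unitarity forces $s$ to be real or purely imaginary. If $\operatorname{Re}s=0$, then $I(\chi)$ is unitarily induced. From now on let $s\ge0$ be real.

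### 7.1. The case $c=0$

By (S3), it suffices to show that $\Pi(r,t,0)$ is unitarizable if and only if $\pi(r,t)$ is.

Suppose that $\pi(r,t)$ is unitarizable. Then $r+t=k$ or $s\le\rho$. In the second case $C=\{0\}$, by (6) and the exclusion in the theorem. In both cases Theorem C gives $\Pi(r,t,0)=\theta(\pi(r,t))^\vee$. Theta lifts of unitary representations in the stable range are unitary [Li1].

Conversely, let $\nu$ and $\nu+\varepsilon_j$ belong to $\pi(r,t)$. For large $n$, both $\tau(\nu,n)$ and $\tau(\nu+\varepsilon_j,n)$ lie in $\Pi(r,t,0)$.

Normalize $A(s)$ to be $1$ on the first of these types. For $v$ of that type and $u,u'\in U(\mathfrak g)$,
$$\langle A(s)uv,u'v\rangle=\langle v,u^*u'v\rangle .$$
The right side is polynomial in $s$. At the given parameter, it is the invariant form on $\Pi(r,t,0)$. So the relative sign of this form on the two types is the sign of the ratio of their eigenvalues (5).

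For large $n$ the Gamma factors in (5) are finite and positive. Hence unitarity of $\Pi(r,t,0)$ forces $b_{\nu+\varepsilon_j}/b_\nu>0$. By (S2) and (S3), $\pi(r,t)$ is unitarizable. This proves part (1), and part (2) for $c=0$.

### 7.2. The case $c>0$, $\chi=\chi_c$

Put $i=k-c$. If $i=0$, the factor is the trivial representation. Otherwise, by Lemma 5 and §6.3, it is the factor of $I^{(i)}$ with label $(r,t,0)$. Outside the excluded case, the inequality (7) is strict. By §7.1, the factor is unitarizable exactly when $r+t=i$.

### 7.3. The case $c>0$, $\chi\neq\chi_c$

We use Howe's notion of rank. The unipotent radical of the stabilizer of a maximal isotropic subspace has a central subalgebra $\mathfrak z$ consisting of skew-Hermitian matrices. The rank of a unitary representation is the largest rank of a form in its $\mathfrak z$-spectrum. The maximal possible rank is at least $2k$.

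Li's theorem [Li2] concerns irreducible unitary representations whose rank $j$ is less than the maximal possible one. It says that each is, up to a character of $G$, a stable range theta lift from the isometry group of a skew-Hermitian space of dimension $j$.

Let $\mathfrak a\subset U(\mathfrak z)$ be the ideal of the forms of rank at most $2i$. On the oscillator module used for $i$-frames, $\mathfrak z$ acts through Gram matrices of vectors in a space of dimension $2i$. By Lemma 1, $\mathfrak a$ therefore annihilates $I^{(i)}$.

Put $\eta=\chi/\chi_c\ne1$. By Lemma 4, $\Pi(r,t,c)$ is a subquotient of $F_\eta\otimes I^{(i)}$. Since $\mathfrak z$ acts nilpotently on $F_\eta$, a power of $\mathfrak a$ annihilates $\Pi(r,t,c)$.

Suppose that $\Pi(r,t,c)$ is unitarizable. Then its rank is at most $2i<2k$, so Li's theorem applies. Put $i'=i$ for $\mathbb F=\mathbb R$, and $i'=2i$ otherwise. By the description of the $K$-types of an oscillator module [H1, KV], every $K_p^0$-highest weight of $\Pi(r,t,c)$ has at most $i'$ coordinates different from one fixed constant. This constant is $0$ unless $\mathbb F=\mathbb C$.

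The $K$-types of Lemma 10 have $i'$ coordinates of arbitrarily large absolute value. Their remaining coordinates come from $h_\eta$, and must all equal the constant.

- For $\mathbb F=\mathbb R$ or $\mathbb H$, they include the exponent of $\det x_+$ in $h_\eta$. This exponent is positive.
- For $\mathbb F=\mathbb C$, write $\eta=\det^{b_1}\overline{\det}^{\,b_2}$. The remaining coordinates include both $b_1$ and $-b_2$, which are different.

In each case we have a contradiction. So $\Pi(r,t,c)$ is not unitarizable. ∎
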